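# Estimating Dynamic Discrete Choice Models with Unobserved Heterogeneity at the Cost of Solving Them Once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for sequential estimators of dynamic discrete choice models presuppose a consistent starting value, which is hardest to obtain when states are many and types are latent. We remove this requirement for stationary single-agent logit models with linear payoffs. With one type and exactly one policy valuation step per iteration, the nested pseudo-likelihood (NPL) algorithm converges geometrically to the maximum likelihood estimator from every starting value, with probability approaching one. With any larger number of steps, including the exact valuation of the original NPL algorithm, it can oscillate forever. We use the one-step algorithm to estimate finite mixtures, under a rank condition, with no starting values and no first-stage choice probabilities. The error is $O(\log N/\sqrt N)$, with a polynomial constant that does not involve the number of states. The work on the state space is of the same order as one value iteration run per type for the value function and its gradient. When transitions satisfy a minorization condition, three periods of data suffice, and Newton's method started at the estimate finds the global maximum of the mixture likelihood.

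## 1 Introduction

Estimating a dynamic discrete choice (DDC) model is thought to be much harder than solving it. The nested fixed-point method of Rust (1987) solves a dynamic program at every trial parameter. Latent types multiply the number of programs and add local maxima to the likelihood. Two-step methods avoid repeated solution (Hotz and Miller, 1993; Oğuz and Bray, 2026), but they need a nonparametric estimate of the conditional choice probabilities (CCPs), and such estimates deteriorate as the state space grows.

Sequential estimators try to avoid both difficulties by alternating between a logit regression and an update of the CCPs (Aguirregabiria and Mira, 2002, 2007; Arcidiacono and Miller, 2011). Chen, Kasahara, and Shimotsu (2026), henceforth CKS, make each iteration cheaper by taking only $q$ steps toward the solution of the policy valuation equation. They prove that, with linear payoffs, the fixed points of the algorithm do not depend on $q$.

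Two questions remain. The first is whether the iterations find the right fixed point. Existing theory is local (Kasahara and Shimotsu, 2008, 2012; Dearing and Blevins, 2025). The convergence theorem of CKS assumes consistent starting values, local stability of the untruncated algorithm, and a sufficiently large $q$. Line searches can force convergence to a solution of the first-order conditions (Fukasawa, 2026), but in a mixture that solution may be far from the truth. The second question is whether any guarantee survives when most states are never observed. The application in CKS has 546,875 states and 300–500 households per income group, and it relies on 150 random starts.

This paper answers both questions for single-agent models with linear payoffs and stationary panels. We make two contributions.

First, we determine the values of $q$ for which global convergence is guaranteed, with a single type and successive approximation as the inner solver. The only such value is $q=1$. In the population, the Kullback–Leibler error of the $k$-th CCP iterate is then at most $\beta^k$ times the oscillation of the initial value error, where $\beta$ is the discount factor (Theorem 1). In large samples, every starting value leads to the maximum likelihood estimator (Theorem 2). In contrast, there is a correctly specified twelve-state model in which the algorithm oscillates for every $q\ge2$, including $q=\infty$ (Theorem 3). The original algorithm of Aguirregabiria and Mira (2002) is therefore not globally convergent, and truncating it to one step repairs it.

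Second, we construct an estimator of finite mixtures that needs no starting values. It computes type weights from a few small moment matrices and then runs the one-step algorithm once for each type. It reaches the parametric rate, up to a logarithm, in $O(\log N/(1-\beta))$ iterations. The required sample size is polynomial in the number of types, the number of parameters, and the conditioning of the problem, and the number of states does not enter (Theorem 4). Under the minorization condition, one further Newton step gives full efficiency (Theorem 5).

The closest work on global convergence is in inverse reinforcement learning. Under stationarity, the single-type population likelihood is the concave dual of the maximum causal entropy problem of Ziebart, Bagnell, and Dey (2010). Zeng et al. (2022) give a single-loop gradient method for such problems, with a sublinear rate. Schlaginhaufen and Kamgarpour (2026) prove fast statistical rates on general state spaces. Concavity does not explain our result, since it also holds in the counterexample. We use instead an exact identity that ties the logit first-order condition to a single valuation step. It draws on the information projection argument of Csiszár (1975) and on stationary weighting, as in Tsitsiklis and Van Roy (1997) and Lan (2023). One Bellman update per parameter update also appears in the Bayesian method of Imai, Jain, and Ching (2009).

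Our type weights adapt known ideas. The eigenvalue decomposition and the division by the transition probability come from Kasahara and Shimotsu (2009). Higgins and Jochmans (2023) show how to align type labels across states, and Anandkumar, Hsu, and Kakade (2012) give polynomial bounds for spectral methods. Bonhomme, Jochmans, and Robin (2016) construct weights that turn mixture moments into type-specific moments. We show that such weights, although signed and far too noisy to reveal the CCPs state by state, are enough to steer the one-step algorithm to the structural parameters.

**Notation.** We write $\langle n,h\rangle$ for the integral of $h$ against a possibly signed measure $n$ on a finite set. The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, and $\|h\|_\infty=\max\|h(\cdot)\|$. For a CCP $P$, let $P[h](x)=\sum_aP(a|x)h(x,a)$ and $\mathrm{KL}(P\|P')=P[\log(P/P')]$. Both are functions of $x$.

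**Outline.** Sections 2 and 3 present the model and the algorithms. Section 4 states the results, Section 5 discusses their use, and Section 6 concludes. All proofs are in Appendix A.

## 2 Model

An agent in state $x\in\mathcal X$ chooses an action $a\in\mathcal A$, and the next state is drawn from $F(\cdot|x,a)$. Write $FV(x,a)=\sum_{x'}F(x'|x,a)V(x')$, and let $F^P$ be the state transition matrix under the CCP $P$.

**Assumption 1 (Payoffs).** The sets $\mathcal X$ and $\mathcal A$ are finite, and $F$ and $\beta\in(0,1)$ are known. The flow payoff is $\phi(x,a)^\top\theta$ plus an i.i.d. mean-zero Type I extreme value shock. The parameter set $\Theta\subset\mathbb R^d$ is compact and convex. A constant $B\ge1$ bounds $\|\phi\|_\infty$ and $\max_\Theta\|\theta\|$.

The value function and the optimal CCP satisfy
$$
V_\theta(x)=\log\sum_a\exp\{\phi(x,a)^\top\theta+\beta FV_\theta(x,a)\},\qquad
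\log P_\theta=\phi^\top\theta+\beta FV_\theta-V_\theta .
$$
We observe $N$ i.i.d. panels $(x_{it},a_{it})_{t\le T}$. Each agent has a permanent unobserved type $m\in\{1,\dots,M\}$, where $M$ is known. Type $m$ has probability $\pi_m>0$, parameter $\theta^m\in\Theta$, and CCP $P^m=P_{\theta^m}$.

**Assumption 2 (Stationarity and information).**

(i) Given type $m$, the first state is drawn from a distribution $\mu^m$ with $\mu^mF^{P^m}=\mu^m$.

(ii) Let $n^m(x,a)=\mu^m(x)P^m(a|x)$. The eigenvalues of $\langle n^m,\nabla\log P_{\theta^m}\nabla\log P_{\theta^m}^\top\rangle$ are at least $\lambda>0$.

Part (i) is also assumed by CKS. We call the model *regular* if every $\theta^m$ is interior to $\Theta$ and $F^P$ is irreducible for strictly positive $P$. Each $P_\theta$ then has a unique stationary distribution $\mu_\theta$, which is positive and smooth in $\theta$. Our positive results use regularity only when they concern the exact maximum likelihood estimator.

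## 3 Framework

### 3.1 The NPL($q$) Algorithm

A candidate value function is affine in $\theta$. We write it as $W^\top\theta+w$ and store $Y=(W,w)$, where $W:\mathcal X\to\mathbb R^d$ and $w:\mathcal X\to\mathbb R$. The implied regressors, choice values, logit probabilities, and score are
$$
Z(Y)=\phi+\beta FW,\qquad v(\theta,Y)=Z(Y)^\top\theta+\beta Fw,
$$
$$
\Lambda(\theta,Y)(a|x)\propto e^{v(\theta,Y)(x,a)},\qquad
\psi(\theta,Y)=\nabla_\theta\log\Lambda(\theta,Y)=Z(Y)-\Lambda(\theta,Y)[Z(Y)].
$$
One policy valuation step is
$$
G_P(W,w)=\bigl(P[\phi+\beta FW],\;P[-\log P+\beta Fw]\bigr).
$$
This map is a contraction, and $G_P^\infty$ returns its fixed point. Let $Y_\theta=(W_\theta,w_\theta)$ be the fixed point for $P=P_\theta$. The Bellman equation and its derivative give $V_\theta=W_\theta^\top\theta+w_\theta$ and $\nabla V_\theta=W_\theta$. Hence $P_\theta=\Lambda(\theta,Y_\theta)$ and $\nabla\log P_\theta=\psi(\theta,Y_\theta)$.

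**Definition 1 (NPL($q$) algorithm).** Given a measure $n$ on $\mathcal X\times\mathcal A$ and a starting value $Y_0$, set, for $k\ge1$,
$$
\theta_k\in\arg\max_{\theta\in\Theta}\langle n,\log\Lambda(\theta,Y_{k-1})\rangle,\qquad
P_k=\Lambda(\theta_k,Y_{k-1}),\qquad Y_k=G_{P_k}^q(Y_{k-1}).
$$
To start from a CCP $P_0$, take $Y_0=G^q_{P_0}(Y)$ for any $Y$.

Up to a shift of the index, this is the single-type algorithm that CKS call PV_SA. The case $q=\infty$ is the algorithm of Aguirregabiria and Mira (2002).

Let $H=2(B+\log|\mathcal A|)/(1-\beta)$ and $\mathcal Y=\{Y:\|W\|_\infty\le H,\ \|w\|_\infty\le H\}$. A valuation step multiplies each of these two norms by at most $\beta$ and adds at most $(1-\beta)H/2$. Thus $\mathcal Y$ contains every $Y_\theta$, and every NPL($q$) sequence eventually enters $\mathcal Y$ and stays there.

### 3.2 Type Weights

Choose dates $1=t_1<t_2<t_3\le T$ and write $o_j=(x_{t_j},a_{t_j})$. Partition $\mathcal X\times\mathcal A$ into known classes $c(x,a)\in\{0,\dots,J-1\}$. We require that, after reweighting, each observation depends on the past essentially only through the type and the previous class.

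**Assumption 3 (Three views).** For $j=1,2$ there is a known function $\kappa_j\in[0,\bar\kappa]$ of the data from $t_j$ to $t_{j+1}$. There are probability distributions $\nu^m_c$ on $\mathcal X\times\mathcal A$ and a number $\alpha\ge0$ such that, whenever $|h|\le1$,
$$
\Bigl|\mathbb E\bigl[\kappa_jh(o_{j+1})\mid\text{type }m,\text{ history through }t_j\bigr]-\langle\nu^m_{c(o_j)},h\rangle\Bigr|\le\alpha .
$$

**Example 1 (Short panels).** Suppose that $F(\cdot|x,a)\ge\nu_{c(x,a)}/\bar\kappa$ for some distributions $\nu_c$ on $\mathcal X$. Use dates $1,2,3$ and $\kappa_j=\nu_{c(o_j)}(x_{j+1})/F(x_{j+1}|o_j)$. Assumption 3 holds with $\alpha=0$ and $\nu_c^m(x,a)=\nu_c(x)P^m(a|x)$. This covers entry–exit and brand choice models whose state consists of the lagged action and variables with positive transition probabilities. There one takes $c(x,a)=a$.

**Example 2 (Mixing panels).** Use a single class, $\kappa_j=1$, dates $1,1+s,1+2s$, and $\nu_0^m=n^m$. Then $\alpha$ is the largest $\ell_1$ distance from stationarity after $s$ periods. If every type has mixing time at most $t_{\rm mix}$, a panel of length $O(t_{\rm mix}\log N)$ gives $\alpha\le N^{-1/2}$.

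The researcher chooses functions $b,\tilde b:\mathcal X\times\mathcal A\to[-1,1]^M$ and $\xi:\mathcal X\times\mathcal A\to[-1,1]$. The first coordinate of $b$ equals one, and $\tilde b$ vanishes outside class $0$. Define the following objects:

- $U$ is the $M\times M$ matrix with columns $\pi_m\langle n^m,\tilde b\rangle$.
- $Q_c$ is the $M\times M$ matrix with columns $\langle\nu_c^m,b\rangle$.
- $S_c$ is diagonal, and its $m$-th entry is the probability of class $c$ under $\nu_0^m$.
- $\Xi$ is diagonal, and its $m$-th entry $\xi_m$ is the mean of $\xi$ under $\nu_0^m$ conditional on class $0$.

Set $\Omega_c=US_cQ_c^\top$ and $\Omega_\xi=US_0\Xi Q_0^\top$.

**Assumption 4 (Rank).** For some $\sigma>0$, all singular values of every $\Omega_c$ are at least $\sigma$, and the types can be labeled so that $\xi_{m+1}-\xi_m\ge\sigma$.

This is a quantitative rank condition of the kind used by Kasahara and Shimotsu (2009). When $M=1$, Assumptions 3 and 4 are not needed: set all the weights below to one and put $\alpha=0$.

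### 3.3 The Weighted NPL(1) Estimator

**Definition 2 (Weighted NPL(1) estimator).**

*Step 1.* Compute
$$
\hat\Omega_c=\frac1N\sum_i\kappa_{i1}\kappa_{i2}\,\mathbf 1\{c(o_{i2})=c\}\,\tilde b(o_{i1})\,b(o_{i3})^\top .
$$
Compute $\hat\Omega_\xi$ in the same way as $\hat\Omega_0$, with the extra factor $\xi(o_{i2})$. Let $\hat\Pi_1,\dots,\hat\Pi_M$ be the spectral projections of $\hat\Omega_\xi\hat\Omega_0^{-1}$, in increasing order of the eigenvalues. With $e_m$ denoting the $m$-th unit vector, set
$$
\hat\gamma_{cm}=\hat\Omega_c^{-1}\hat\Pi_m\hat\Omega_ce_1,\qquad
\hat\omega_{im}=\kappa_{i1}\,b(o_{i2})^\top\hat\gamma_{c(o_{i1}),m},\qquad
\hat\pi_m=\frac1N\sum_i\hat\omega_{im}.
$$
Let $\hat n^m$ be the signed measure that puts mass $\hat\omega_{im}/N$ on $o_{i1}$ for each $i$.

*Step 2.* For each $m$, run NPL(1) with $n=\hat n^m$ from $Y_0=0$ for
$$
K=1+\lceil 2\log N/(1-\beta)\rceil
$$
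iterations, and report $\hat\theta^m=\theta_K$. In place of exact maximization, accept any $\theta_k\in\Theta$ such that
$$
(\theta-\theta_k)^\top\langle\hat n^m,\psi(\theta_k,Y_{k-1})\rangle\le1/N\quad\text{for all }\theta\in\Theta. \tag{1}
$$

Signed weights can destroy the concavity of the logit criterion. Condition (1) asks only for an approximate stationary point, so no global search is required.

## 4 Theoretical Properties

Throughout, $C$ denotes a constant bounded by a fixed polynomial in $B$, $d$, $|\mathcal A|$, $1/(1-\beta)$, and $1/\lambda$. When weights are involved, the polynomial may also depend on $M$, $J$, $\bar\kappa$, and $1/\sigma$. It never involves $|\mathcal X|$ or $N$. The value of $C$ may change from line to line. We put $\rho=(1+\beta)/2$.

### 4.1 Global Convergence with One Inner Step

Let $M=1$, and write $\theta^*,P^*,\mu,n^*$ for the true objects. Define the value gap and the CCP error by
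$$
g_k=V_{\theta^*}-W_k^\top\theta^*-w_k,\qquad D_k=\langle\mu,\mathrm{KL}(P^*\|P_k)\rangle. \tag{2}
$$

**Theorem 1 (Global Convergence in the Population).** *Let Assumptions 1 and 2(i) hold and let $n=n^*$. For every $Y_0$, every NPL(1) sequence satisfies*
$$
\sum_{k\ge1}\beta^{-k}D_k\le\max g_0-\min g_0 . \tag{3}
$$
*If Assumption 2(ii) also holds and $Y_0\in\mathcal Y$, then $\|\theta_k-\theta^*\|^2\le C\beta^{k-1}$.*

The proof evaluates the stored value function at the unknown true parameter. When the logit maximizer is interior, Lemma 1 gives the identity
$$
\langle\mu,g_k\rangle+D_k=\beta\langle\mu,g_{k-1}\rangle .
$$
Any error in the fitted CCP therefore *reduces* the average value gap. On the other hand, $W_k^\top\theta^*+w_k$ is the payoff from using $P_k$ today, $P_{k-1}$ tomorrow, and so on. This plan cannot beat the optimal one, so the gap is nonnegative up to a terminal term of order $\beta^k$. The CCP errors must therefore vanish.

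**Theorem 2 (Global Convergence to the Maximum Likelihood Estimator).** *Let $M=1$, let Assumptions 1 and 2 hold, and let the model be regular. There is $\varepsilon_0>0$ such that the following holds for every distribution $n$ with $\|n-n^*\|_1\le\varepsilon_0$. The choice log-likelihood $\langle n,\log P_\theta\rangle$ has a unique maximizer $\hat\theta$ on $\Theta$. From every $Y_0$, every NPL(1) sequence converges to $(\hat\theta,P_{\hat\theta},Y_{\hat\theta})$, and $\|\theta_k-\hat\theta\|^2=O(\rho^k)$.*

The empirical distribution of $(x_{it},a_{it})$ meets this condition with probability approaching one. The event does not depend on the starting value.

**Remark 1 (Patient agents).** Mixing gives a rate that stays away from one as $\beta\to1$. In the setting of Theorem 1, let $\bar g_k=\langle\mu,g_k\rangle-\min g_k$. Lemma 1 gives $\bar g_k+D_k\le\beta\bar g_{k-1}$. If every row of $F^{P_{k+s}}\cdots F^{P_{k+1}}$ dominates $\varepsilon\mu$, it also gives $\min g_{k+s}\ge\beta^s(\min g_k+\varepsilon\bar g_k)$. Hence $\bar g_{k+s}\le\beta^s(1-\varepsilon)\bar g_k$.

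### 4.2 Failure with More Than One Inner Step

**Theorem 3 (Oscillation for Every $q\ge2$).** *For every $\beta\in(0,1)$ there is a model with twelve states, two actions, and two parameters that satisfies the hypotheses of Theorem 2 and has the following property. For a nonempty open set of initial CCPs, all $n$ in a neighborhood of $n^*$, and all $q\in\{2,3,\dots,\infty\}$, the first coordinate of the NPL($q$) iterate $\theta_k$ alternates forever between $(3/4,5/4)$ and $(-5/4,-3/4)$. Its true value is zero.*

With $q\ge2$, today's action is chosen in anticipation of the old policy but is valued under the new one. The two can differ sharply in states that the data rarely visit, where the logit regression imposes little discipline. The example turns this discrepancy into a cycle.

### 4.3 Finite-Sample Properties with Latent Types

**Theorem 4 (Estimation without Starting Values).** *Let Assumptions 1–4 hold. For $N\ge2$ and $\delta\in(0,1)$, put*
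$$
\eta=\alpha+\frac{\log N+\sqrt{\log(1/\delta)}}{\sqrt N}.
$$
*If $\eta\le1/C$, then with probability at least $1-\delta$ the weighted NPL(1) estimator is well defined and the following hold.*

*(i) $\max_m\bigl(\|\hat\theta^m-\theta^m\|+|\hat\pi_m-\pi_m|\bigr)\le C\eta$.*

*(ii) The algorithm applies $F$ to $M(d+1)K$ vectors and performs $O(MKd|\mathcal X||\mathcal A|)$ other operations on the state space. If $\Theta$ is a box or a ball, the rest requires one $M\times M$ eigendecomposition and at most $CN^3\log N$ operations.*

Successive approximation uses on the order of $K$ sweeps over $d+1$ vectors to compute $V_\theta$ and $\nabla V_\theta$ to sampling accuracy at one given $\theta$. This is the sense in which estimation costs one solution per type. The bound $CN^3\log N$ is a crude allowance for the logit regressions, which involve only the sampled states. Part (i) applies even when $|\mathcal X|$ is exponentially larger than $N$.

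### 4.4 Efficiency

The full log-likelihood of a regular model, including the initial state, is
$$
\ell_N(\zeta)=\frac1N\sum_i\log\sum_m\pi_m\,\mu_{\theta^m}(x_{i1})\prod_{t\le T}P_{\theta^m}(a_{it}|x_{it}),
$$
viewed as a function of $\zeta=(\theta^1,\dots,\theta^M,\pi_1,\dots,\pi_{M-1})$. Let $\zeta^*$ be the true value and $\mathcal I$ the Fisher information there.

**Theorem 5 (The Global Maximum of the Mixture Likelihood).** *Fix a regular model of the form in Example 1 that satisfies Assumptions 1, 2, and 4, and let $N\to\infty$. Then $\mathcal I$ is nonsingular. With probability approaching one, $\ell_N$ has a unique global maximizer up to labels, and Newton's method started at the weighted NPL(1) estimator converges to it quadratically. The first Newton iterate $\zeta_1$ satisfies*
$$
\sqrt N(\zeta_1-\zeta^*)\xrightarrow{d}\mathcal N(0,\mathcal I^{-1}).
$$

## 5 Practical Guidance

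**Stage 1: Choose the weights.** The singular values of $\hat\Omega_c$ and the eigenvalue gaps can be inspected before any dynamic programming is done. In Example 1, $\bar\kappa$ may grow exponentially with the number of persistent state variables. Example 2 avoids this factor when the panel is long enough.

**Stage 2: Use one inner step.** CKS advise raising $q$ when the outer loop fails to converge, on the basis of their local theory. Far from the solution, Theorems 2 and 3 show that the remedy can be the opposite one. The weights should be held fixed during this stage.

**Stage 3: Refine.** Take Newton steps on the full likelihood. Alternatively, use the estimate to construct the consistent starting values that the theory of CKS requires.

## 6 Conclusion

The number of inner steps leaves the fixed points of NPL unchanged, but it decides whether the algorithm is sure to reach them. One step gives global convergence at the rate of value iteration, and no larger number does. Combined with moment-based weights, it estimates finite mixtures in polynomial time, with no starting values and with a sample size bound free of the number of states.

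The results do not cover nonlinear payoffs or games, where NPL can fail even locally (Pesendorfer and Schmidt-Dengler, 2010). They do not assert that EM converges from arbitrary posterior weights. We have not optimized the constants or studied numerical performance.

## Appendix A Proofs

### A.1 Supporting Lemmas

In Lemmas 1 and 2, $\theta^*$ is any point of $\Theta$ and $P^*=P_{\theta^*}$. The distribution $\mu$ is stationary for $F^{P^*}$, and $n^*(x,a)=\mu(x)P^*(a|x)$. The points $\theta_1,\theta_2,\ldots\in\Theta$ are *arbitrary*, and
$$
P_k=\Lambda(\theta_k,Y_{k-1}),\qquad Y_k=G_{P_k}(Y_{k-1}). \tag{4}
$$
Define $g_k$ and $D_k$ by (2), and write
$$
Z_k=Z(Y_{k-1}),\quad\psi_k=\psi(\theta_k,Y_{k-1}),\quad u_k=\theta_k-\theta^*,\quad R_k=-u_k^\top\langle n^*,\psi_k\rangle .
$$
Also put $Z^*=Z(Y_{\theta^*})$, $\Delta_k=W_k-W_{\theta^*}$, and $\|\Delta\|_\mu^2=\langle\mu,\|\Delta\|^2\rangle$.

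**Lemma 1 (Value gap identity).** *For all $k\ge1$,*
$$
g_k=\beta P_k[Fg_{k-1}]+\mathrm{KL}(P_k\|P^*), \tag{5}
$$
$$
\langle\mu,g_k\rangle+D_k=\beta\langle\mu,g_{k-1}\rangle+R_k. \tag{6}
$$
*In particular, $\min g_k\ge\beta^k\min g_0$.*

*Proof.* The definitions give
$$
v(\theta^*,Y_{k-1})=V_{\theta^*}+\log P^*-\beta Fg_{k-1},\qquad
W_k^\top\theta^*+w_k=P_k[v(\theta^*,Y_{k-1})-\log P_k].
$$
Substituting the first equation into the second yields (5), and (5) implies the last claim.

Since $v(\theta_k,Y_{k-1})=v(\theta^*,Y_{k-1})+Z_k^\top u_k$, the first equation also gives
$$
\log(P_k/P^*)=Z_k^\top u_k-\beta Fg_{k-1}+(\text{a function of }x). \tag{7}
$$
Apply $(P_k-P^*)[\,\cdot\,]$, which removes functions of $x$, and integrate against $\mu$. Using $\langle n^*,\psi_k\rangle=\langle\mu,(P^*-P_k)[Z_k]\rangle$, we obtain
$$
\langle\mu,\mathrm{KL}(P_k\|P^*)\rangle+D_k=R_k-\beta\langle\mu,P_k[Fg_{k-1}]\rangle+\beta\langle\mu,P^*[Fg_{k-1}]\rangle .
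$$
By stationarity, the last term is $\beta\langle\mu,g_{k-1}\rangle$. Now (5) gives (6). ∎

**Lemma 2 (Lyapunov bound).** *Suppose that $Y_0\in\mathcal Y$ and that Assumption 2(ii) holds for $(\theta^*,n^*)$. Let $\tilde g_k=g_k-\beta^k\min g_0\ge0$ and*
$$
\mathcal E_k=\langle\mu,\tilde g_k\rangle+\frac{1-\beta}{4H^2}\|\Delta_k\|_\mu^2 .
$$
*Then $0\le\mathcal E_k\le C$, and the following hold.*

*(i) $\mathcal E_k+D_k/2\le\beta\mathcal E_{k-1}+R_k$.*

*(ii) $\|u_k\|^2\le C(D_k+\mathcal E_{k-1})$.*

*(iii) If $\tau\ge0$ and $R_j\le\frac{1-\beta}4(D_j+\mathcal E_{j-1})+\tau$ for all $j\le k$, then $\mathcal E_k+D_k+\|u_k\|^2\le C(\rho^{k-1}+\tau)$.*

*Proof.* On $\Theta\times\mathcal Y$ we have $\|Z\|_\infty\le H$, $|v|\le2BH$, and $|W^\top\theta+w|\le2BH$. Consequently $\tilde g_k\le8BH$, $|\log(P_k/P^*)|\le8BH$, and $\mathcal E_k\le C$. For any scalar or vector function $h$ on $\mathcal X$, Jensen's inequality and stationarity give
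$$
\|P^*[Fh]\|_\mu^2\le\langle n^*,\|Fh\|^2\rangle\le\|h\|_\mu^2. \tag{8}
$$

(i) We have $\Delta_k=(P_k-P^*)[Z_k]+\beta P^*[F\Delta_{k-1}]$. Pinsker's inequality and (8) give $\|\Delta_k\|_\mu\le\beta\|\Delta_{k-1}\|_\mu+H\sqrt{2D_k}$. By convexity of the square,
$$
\|\Delta_k\|_\mu^2\le\beta\|\Delta_{k-1}\|_\mu^2+\frac{2H^2D_k}{1-\beta}.
$$
Multiply by $(1-\beta)/(4H^2)$ and add (6), which also holds for $\tilde g$.

(ii) Consider the seminorm $|h|_*=\langle\mu,\operatorname{Var}_{P^*}h\rangle^{1/2}$, where the variance is taken over actions. It vanishes on functions of $x$ and is at most $\langle n^*,h^2\rangle^{1/2}$. The information bound gives $|Z^{*\top}u_k|_*\ge\sqrt\lambda\|u_k\|$. Since $Z_k=Z^*+\beta F\Delta_{k-1}$ and $\|u_k\|\le2B$, equations (7) and (8) imply
$$
\sqrt\lambda\,\|u_k\|\le|\log(P_k/P^*)|_*+\|\tilde g_{k-1}\|_\mu+2B\|\Delta_{k-1}\|_\mu .
$$
The last two terms are at most $C\sqrt{\mathcal E_{k-1}}$, because $\tilde g_{k-1}^2\le8BH\tilde g_{k-1}$.

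For the first term, use $h^2\le(2+|h|)(e^h-1-h)$. This is clear for $h\ge0$, and for $h=-t<0$ it is the inequality $(2+t)e^{-t}\ge2-t$. With $h=\log(P_k/P^*)$ we have $P^*[e^h-1-h]=\mathrm{KL}(P^*\|P_k)$. Thus $|h|_*^2\le(2+8BH)D_k$, which proves (ii).

(iii) Part (i) gives $\mathcal E_j+D_j/4\le\rho\mathcal E_{j-1}+\tau$ for $j\le k$. Iterate this inequality and apply (ii). ∎

For the next two lemmas, let the hypotheses of Theorem 4 hold. Define the population weights by
$$
\gamma_{cm}=Q_c^{-\top}e_m,\qquad\omega_{im}=\kappa_{i1}b(o_{i2})^\top\gamma_{c(o_{i1}),m}.
$$

**Lemma 3 (Type weights).** *We have $|\omega_{im}|\le C$ and $1/\pi_m\le C$. For every $h$,*
$$
\bigl|\mathbb E[\omega_{im}h(o_{i1})]-\pi_m\langle n^m,h\rangle\bigr|\le C\alpha\|h\|_\infty. \tag{9}
$$
*With probability at least $1-\delta/2$, Step 1 is well defined and $\max_{i,m}|\hat\omega_{im}-\omega_{im}|\le C\eta$.*

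*Proof.* The bounds $\|U\|,\|Q_c\|\le M$, $\|S_c\|\le1$, and $\|\Omega_c^{-1}\|\le1/\sigma$ imply $\|U^{-1}\|,\|Q_c^{-1}\|\le M/\sigma$. This bounds $\omega_{im}$. It also bounds $1/\pi_m$, because $\|Ue_m\|\le\pi_m\sqrt M$.

By construction, $\langle\nu_c^{m'},b\rangle^\top\gamma_{cm}=\mathbf 1\{m=m'\}$. By Assumption 3, the expectation of $\omega_{im}$ given $o_{i1}$ and type $m'$ is therefore within $C\alpha$ of $\mathbf 1\{m=m'\}$. This proves (9).

Next, $A:=\Omega_\xi\Omega_0^{-1}=U\Xi U^{-1}$ has spectral projections $\Pi_m=Ue_me_m^\top U^{-1}$. Since $S_c$ is diagonal and $Q_c^\top e_1$ is a vector of ones,
$$
\Omega_c^{-1}\Pi_m\Omega_ce_1=Q_c^{-\top}e_me_m^\top Q_c^\top e_1=\gamma_{cm}. \tag{10}
$$

Apply Assumption 3 first with $j=2$ and then with $j=1$, recalling that $\tilde b$ vanishes outside class $0$. This shows that $\mathbb E\hat\Omega_c$ and $\mathbb E\hat\Omega_\xi$ are within $C\alpha$ of $\Omega_c$ and $\Omega_\xi$. By Hoeffding's inequality, with probability at least $1-\delta/2$ all the estimated matrices are within $C\eta$ of their targets. For $\eta\le1/C$, the same then holds for $\hat\Omega_c^{-1}$ and for $\hat A=\hat\Omega_\xi\hat\Omega_0^{-1}$.

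On the circles $|z-\xi_m|=\sigma/3$ we have $\|(zI-A)^{-1}\|\le3\|U\|\|U^{-1}\|/\sigma\le C$. By the Neumann series, the resolvent of $A+t(\hat A-A)$ exists on these circles for all $t\in[0,1]$ and is within $C\eta$ of that of $A$. Each circle thus encloses exactly one eigenvalue of $\hat A$. This eigenvalue is real because $\hat A$ is real. Integrating the resolvent around the circle gives $\|\hat\Pi_m-\Pi_m\|\le C\eta$. By (10), $\|\hat\gamma_{cm}-\gamma_{cm}\|\le C\eta$, and the last claim follows. ∎

**Lemma 4 (Scores along all paths).** *With probability at least $1-\delta$, the event in Lemma 3 occurs, $|\hat\pi_m-\pi_m|\le C\eta$, and*
$$
\|\langle\hat n^m,\psi_k\rangle-\pi_m\langle n^m,\psi_k\rangle\|\le C\eta
$$
*for all $m$, all $k\le K$, and all $(\theta_1,\dots,\theta_K)\in\Theta^K$, where $\psi_k$ is generated by (4) from $Y_0=0$.*

*Proof.* The function $\psi_k$ is determined by the $kd$ numbers $(\theta_1,\dots,\theta_k)$, so it suffices to cover $\Theta^K$.

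Give $\Theta\times\mathcal Y$ the norm $\|\theta\|+\|W\|_\infty+\|w\|_\infty$. On this set, $v$ is bounded by $C$ and is $C$-Lipschitz in the sup norm. The maps from $v(x,\cdot)$ to $\log\Lambda(\cdot|x)$ and to $\Lambda(\cdot|x)$ are 2-Lipschitz into the sup norm and the $\ell_1$ norm, respectively. Hence $\psi(\theta,Y)$ and $G_{\Lambda(\theta,Y)}(Y)$ are $C_0$-Lipschitz, for some $1\le C_0\le C$. By induction, if two sequences differ by at most $\varepsilon$ in each term, then their $Y_k$ and $\psi_k$ differ by at most $(2C_0)^k\varepsilon$.

Take $\varepsilon=N^{-1}(2C_0)^{-K}$ and an $\varepsilon$-net of $\Theta$ with at most $(3B/\varepsilon)^d$ points. The logarithm of the number of length-$K$ sequences from the net is at most
$$
dK\log(3B/\varepsilon)\le C\log^2N .
$$
For each such sequence, the vectors $\omega_{im}\psi_k(o_{i1})$ are i.i.d. across $i$ and bounded by $C$. Apply Hoeffding's inequality with a union bound over sequences, coordinates, $k$, and $m$, and include the averages of $\omega_{im}$ themselves. With probability at least $1-\delta/2$, all these averages are within $C\eta$ of their means.

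Passing to arbitrary sequences adds at most $C/N$. Replacing $\omega_{im}$ by $\hat\omega_{im}$ adds at most $C\eta$ by Lemma 3. Equation (9) controls the means. ∎

### A.2 Proofs in Section 4

**Proof of Theorem 1.** Since $\Theta$ is convex, the first-order condition for $\theta_k$ gives $R_k\le0$. Multiply (6) by $\beta^{-k}$ and sum to obtain
$$
\sum_{j\le k}\beta^{-j}D_j\le\langle\mu,g_0\rangle-\beta^{-k}\langle\mu,g_k\rangle\le\langle\mu,g_0\rangle-\min g_0 .
$$
This proves (3). For the second claim, Lemma 2(i) gives $\mathcal E_k+D_k/2\le\beta^k\mathcal E_0$. Now apply Lemma 2(ii). ∎

**Proof of Theorem 2.** We first check identification. If $P_\theta=P^*$, then the constant sequence $(\theta,P_\theta,Y_\theta)$ is an NPL(1) sequence for $n^*$. By Theorem 1, $\theta=\theta^*$. Since $\mu>0$, it follows that $\theta^*$ uniquely maximizes $\langle n^*,\log P_\theta\rangle$. By compactness, all maximizers of $\langle n,\log P_\theta\rangle$ tend to $\theta^*$ as $n\to n^*$.

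Fix such a maximizer $\hat\theta$. Put $\bar n(x,a)=\mu_{\hat\theta}(x)P_{\hat\theta}(a|x)$ and $\bar\psi=\psi(\hat\theta,Y_{\hat\theta})$. For small $\varepsilon_0$, the point $\hat\theta$ is interior, the information matrix at $(\hat\theta,\bar n)$ is at least $\lambda I/2$, and $\min\mu_{\hat\theta}\ge\underline\mu:=\frac12\min\mu$. Moreover, $\|\bar n-n\|_1\to0$ uniformly as $\varepsilon_0\to0$.

Discard the finitely many iterates outside $\mathcal Y$. Apply Lemmas 1 and 2 with reference point $\hat\theta$ and distribution $\mu_{\hat\theta}$, so that $u_k$, $\Delta_k$, $D_k$, $R_k$, and $\mathcal E_k$ now refer to $\hat\theta$.

We have $\langle\bar n,\bar\psi\rangle=0$, and $\langle n,\bar\psi\rangle=0$ by the likelihood equations. The first-order condition for $\theta_k$ gives $-u_k^\top\langle n,\psi_k\rangle\le0$. Therefore
$$
R_k\le-u_k^\top\langle\bar n-n,\psi_k-\bar\psi\rangle\le\|u_k\|\,\|\bar n-n\|_1\|\psi_k-\bar\psi\|_\infty .
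$$
The definition of $\psi$ and Pinsker's inequality give
$$
\|\psi_k-\bar\psi\|_\infty\le2\|\Delta_{k-1}\|_\infty+H\max_x\|P_k(\cdot|x)-P_{\hat\theta}(\cdot|x)\|_1\le C\sqrt{(D_k+\mathcal E_{k-1})/\underline\mu}.
$$
With Lemma 2(ii), this yields $R_k\le C\underline\mu^{-1/2}\|\bar n-n\|_1(D_k+\mathcal E_{k-1})$.

Choose $\varepsilon_0$ so that the coefficient is at most $(1-\beta)/4$. This choice does not depend on $Y_0$. Lemma 2(iii) with $\tau=0$ gives $\mathcal E_k+D_k+\|u_k\|^2=O(\rho^k)$. As $\mu_{\hat\theta}>0$, the iterates converge to $(\hat\theta,P_{\hat\theta},Y_{\hat\theta})$. A given sequence thus converges to every maximizer, so the maximizer is unique. ∎

**Proof of Theorem 3.**

*The model.* Let $\theta=(\vartheta,r)\in[-2,2]\times[0,2]$ and $\theta^*=(0,1)$. The actions are $0$ and $1$. The states are $x_0$, $z_0$, and $x_s,y_{si},z_{si}$ for $s=\pm1$ and $i\in\{0,1\}$. We will choose $L$ large and then $\varepsilon$ small. The transitions are as follows.

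- At $x_s$, action $i$ leads to $y_{si}$.
- At $y_{si}$, action $0$ leads to $z_0$ and action $1$ leads to $z_{si}$.
- At $x_0$, $z_0$, and $z_{si}$, either action leads to a restart. The next state is then $x_0$ with probability $1-\varepsilon$ and each of $x_{\pm1}$ with probability $\varepsilon/2$.

Let $h_{s0}=4s\vartheta-2r$ and $h_{s1}=5s\vartheta-r$. Action $0$ always pays zero. Action $1$ pays:

| State | $x_0$ | $z_0$ | $x_s$ | $y_{si}$ | $z_{si}$ |
|---|---|---|---|---|---|
| Payoff | $r$ | $\vartheta$ | $0$ | $Lh_{s0}$ | $L^2h_{si}$ |

The model is regular. The static choices at $x_0$ and $z_0$ make the information matrix positive definite.

*Log-odds.* For a CCP $P$, let $p(x)=P(1|x)$ and $f=P[\phi^\top\theta-\log P]$. Let $Y$ result from $q\ge2$ applications of $G_P$ to any starting value. All values after the next restart cancel from the comparison of the two actions. The log-odds of $\Lambda(\theta,Y)$ therefore equal the payoff of action $1$ at $x_0$, $z_0$, and $z_{si}$. At the other states they are
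$$
\begin{aligned}
y_{si}:&\quad Lh_{s0}+\beta\{f(z_{si})-f(z_0)\},\\
x_s:&\quad\beta(\bar f_{s1}-\bar f_{s0}),\qquad\bar f_{si}=f(y_{si})+\beta p(y_{si})f(z_{si})+\beta\{1-p(y_{si})\}f(z_0).
\end{aligned}
\tag{11}
$$
These expressions do not involve $q$ or $\varepsilon$.

The true CCP solves the same equations at $(\theta^*,P^*)$, so it does not depend on $\varepsilon$. As $L\to\infty$, we have $p^*(z_{si})\le e^{-L^2}$, $p^*(y_{si})=O(e^{-2L})$, and $p^*(x_s)\to1/2$. Let $\mu'$ be $\mu$ conditioned on $x\ne x_0$. It does not depend on $\varepsilon$, and it satisfies $\mu'(x_s)=1/6$ and $\mu'(z_{si})=O(e^{-2L})$. Finally, $\mu(x_0)=(1-\varepsilon)/(1+2\varepsilon)$.

*Two regions.* Let $\mathcal P_s$ be the open set of CCPs with $p>1-e^{-L/2}$ at $y_{si},z_{si}$ and $p<e^{-L/2}$ at $y_{-s,i},z_{-s,i}$, for both $i$. For $P\in\mathcal P_s$, the log-odds (11) become
$$
\begin{aligned}
x_s:&\ \ \beta^2L^2(s\vartheta+r)+o(1), & x_{-s}:&\ \ o(1),\\
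y_{si}:&\ \ Lh_{s0}+\beta L^2h_{si}+O(1),\qquad & y_{-s,i}:&\ \ Lh_{-s,0}+O(1).
\end{aligned}
$$
The remainders are affine in $\theta$, with coefficients of the stated order uniformly over $\mathcal P_s$.

Put $t=-s\vartheta$. If $t\in[3/4,5/4]$ and $r\in[0.9,1.1]$, then $h_{-s,i}\ge0.8$ and $h_{si}\le-4$. For large $L$, this implies $\Lambda(\theta,Y)\in\mathcal P_{-s}$. It remains to show that every maximizer of the logit criterion lies in the interior of this rectangle.

*The maximizer.* For $n=n^*$, write the criterion as
$$
\mu(x_0)\,\ell_0(r)+\{1-\mu(x_0)\}\,\ell_1(t,r),
$$
where $\ell_1$ is the average under $\mu'$. The function $\ell_1$ is concave, and
$$
\partial_t\ell_1=\sum_{x\ne x_0}\mu'(x)\,\{p^*(x)-\Lambda(\theta,Y)(1|x)\}\;\partial_t(\text{log-odds at }x).
$$
Let $r\in[0.9,1.1]$. The term for $x_s$ is $(1+o(1))\beta^2L^2/12$ at $t=3/4$ and $-(1+o(1))\beta^2L^2/12$ at $t=5/4$.

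All other terms are $O(L)$ at these points. Indeed, all slopes are $O(L^2)$. At $y_{si}$ both probabilities are exponentially small, and at $z_{\pm1,i}$ the weight is exponentially small. At the remaining states the slope is $O(L)$. Fix $L$ large. Then, for each such $r$, every maximizer in $t$ lies in $(3/4,5/4)$.

The function $\ell_0$ has its unique maximum at $r=1$. For fixed $L$, the function $\ell_1$ is bounded uniformly in $\theta$, $P$, and $\varepsilon$. Hence, for small $\varepsilon$, the criterion at $\theta^*$ exceeds its value at every point with $|r-1|\ge0.1$ by a fixed margin. Every maximizer therefore lies in the interior of the rectangle.

The criterion and its derivative are linear in $n$, with coefficients bounded uniformly in $(\theta,P)$. All the comparisons above hold with uniform margins, so they persist for $n$ near $n^*$. One iteration thus maps $\mathcal P_s$ into $\mathcal P_{-s}$ and gives $-s\vartheta_k\in(3/4,5/4)$. Induction from any $P_0\in\mathcal P_1$ completes the proof. ∎

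**Proof of Theorem 4.** Work on the event of Lemma 4, which already bounds $|\hat\pi_m-\pi_m|$. Fix $m$, and apply Lemma 2 with $\theta^*=\theta^m$ and $\mu=\mu^m$.

Lemma 4 holds for all sequences, so it holds for the one that the algorithm produces. Together with (1) at $\theta=\theta^m$, it gives
$$
\pi_mR_k\le1/N+C\eta\|u_k\|,\qquad k\le K .
$$
We have $1/\pi_m\le C$ and $1/N\le C\eta^2$. Lemma 2(ii) and the arithmetic–geometric mean inequality then yield
$$
R_k\le\frac{1-\beta}4(D_k+\mathcal E_{k-1})+C\eta^2 .
$$
Since $\rho^{K-1}\le e^{-(1-\beta)(K-1)/2}\le1/N$, Lemma 2(iii) gives $\|u_K\|^2\le C\eta^2$. This proves (i).

For (ii), each iteration computes $FW$ and $Fw$ and then forms $P_k$ and $Y_k$. This gives the counts on the state space.

It remains to find a point satisfying (1). The weights are bounded by $C$, so the weighted logit criterion and its Hessian are bounded on $\Theta$ by some $C_1$ with $1\le C_1\le C$. At a trial point, maximize the left side of (1) over $\Theta$, which is explicit for a box or a ball. If (1) fails, move the fraction $1/(4B^2C_1N)$ of the way toward that maximizer. By Taylor's theorem, the criterion rises by at least $1/(8B^2C_1N^2)$. There are thus at most $CN^2$ moves, each costing $O(Nd|\mathcal A|)$ operations. Summing over the $MK$ regressions gives the stated bound, which also covers the rest of Step 1. ∎

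**Proof of Theorem 5.** The panel takes finitely many values. Its distribution $p_\zeta$ is smooth in $\zeta$, and its support does not depend on $\zeta$.

In Example 1, Assumption 3 holds with $\alpha=0$ at every $\zeta$. So at every $\zeta$, the expectations of $\hat\Omega_c$ and $\hat\Omega_\xi$ factor as in Section 3.2. If $p_\zeta$ is near $p_{\zeta^*}$, the matrices $\Omega_c$ are invertible and the eigenvalues of $\Omega_\xi\Omega_0^{-1}$ are distinct. After the types are ordered, (9) and (10) then express the measures $\pi_mn^m$ as a smooth function of $p_\zeta$.

This has two consequences. First, if $p_\zeta=p_{\zeta^*}$, then $\zeta$ has the same type probabilities and CCPs as $\zeta^*$. By the identification step in the proof of Theorem 2, $\zeta=\zeta^*$ up to labels. Second, if $p_\zeta$ has zero derivative at $\zeta^*$ in some direction, then so do all the $\pi_m$ and $P^m$. By Assumption 2(ii), that direction is zero. Hence $\mathcal I$ is nonsingular.

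By compactness and uniform convergence of $\ell_N$, all global maximizers are consistent up to labels. On a small fixed ball around $\zeta^*$, the third derivatives of $\ell_N$ are bounded. With probability approaching one, its Hessian is also uniformly negative definite there. The global maximizer $\hat\zeta$ is then unique up to labels, and expanding the score gives $\sqrt N(\hat\zeta-\zeta^*)\xrightarrow{d}\mathcal N(0,\mathcal I^{-1})$.

On the same event, Taylor's theorem shows that Newton iterates in the ball satisfy $\|\zeta_{j+1}-\hat\zeta\|\le c\|\zeta_j-\hat\zeta\|^2$ for a fixed $c$. Theorem 4 with $\delta=1/N$ gives $\|\zeta_0-\hat\zeta\|=O_p(\log N/\sqrt N)$ for the starting value $\zeta_0$. With probability approaching one, the iterates therefore stay in the ball and converge quadratically to $\hat\zeta$. Finally, $\|\zeta_1-\hat\zeta\|=O_p(\log^2N/N)=o_p(N^{-1/2})$, so $\zeta_1$ has the same limit distribution as $\hat\zeta$. ∎
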